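\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bv}{\mathbbm{v}}
\newcommand{\bw}{\mathbbm{w}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cor}{\mathrm{Corr}}
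\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\KK}{KK}

\begin{document}
\title{Outer actions of tensor categories on Kirchberg algebras in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kitamura's theorem that every action of a countable unitary tensor category on a separable nuclear C*-algebra is equivariantly KK-equivalent to an outer action on a unital Kirchberg algebra.
The Toeplitz--Pimsner construction is applied only once.
Simplicity, pure infiniteness, and outerness are all deduced from one elementary limit formula on the Fock module.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unitary tensor categories describe the symmetries carried by finite index inclusions of operator algebras, as has been understood through the subfactor theory of Jones~\cite{Jones} and Popa~\cite{Popa}.
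Among C*-algebras, Kirchberg algebras are a natural place to look for such symmetries, since $\KK$-theory governs both the algebras~\cite{Phillips} and the amenable outer actions of discrete groups on them~\cite{GS}.
For a tensor category $\cC$, the corresponding invariant is the $\KK^\cC$-theory of Arano--Kitamura--Kubota~\cite{AKK}.

For groups, Meyer~\cite{Meyer} used a construction of Kumjian~\cite{Kumjian} to realize every equivariant $\KK$-class of a separable nuclear C*-algebra by an outer action on a Kirchberg algebra.
Kitamura~\cite[Theorems 1.1 and 4.9]{Kitamura} extended this to tensor categories.
The purpose of this paper is to give a direct proof of his theorem, which reads as follows.

\begin{thm}[Kitamura]\label{main}
Let $\cC$ be a countable unitary tensor category and $A$ be a separable $\cC$-C*-algebra.
\begin{enumerate}
\item
If $A\neq0$, there are a separable simple purely infinite C*-algebra $B$ with an outer $\cC$-action and a non-degenerate injective $\cC$-$*$-homomorphism $A\to B$ that is a $\KK^\cC$-equivalence. If $A$ is nuclear, so is $B$.
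\item
If $A$ is nuclear, possibly zero, then it is $\KK^\cC$-equivalent to a unital Kirchberg algebra with an outer $\cC$-action.
\end{enumerate}
\end{thm}

The proof in \cite{Kitamura} has two stages.
The first forms a Toeplitz--Pimsner algebra, shows its simplicity by a general criterion based on Kishimoto's method~\cite{Kishimoto}, and tensors it with $\cO_\infty$.
The second passes to a unital corner by Zhang's dichotomy~\cite{Zhang}, forms another Toeplitz--Pimsner algebra, and obtains outerness by analysing relative commutants in the spectral subspaces of the gauge action.
Gir\'on Pacheco--Kitamura--Neagu~\cite[Theorem F]{GKN} recently adapted the construction so that it preserves an approximation property, which we do not consider here.

We show that the first Toeplitz--Pimsner algebra $B=\cT_E$ already has all the properties in (1), provided that $E$ is taken with infinite multiplicity.
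Let $\Phi\colon B\to A$ be the vacuum expectation and let $A$ act faithfully on a Hilbert space $\cH$.
The correspondence $E$ contains infinitely many copies of $\cH\otimes_\bC A$. If $e_n$ is the vector $h\otimes a$ in the $n$-th copy, the creation operators $S_{e_n}$ satisfy
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}S_{e_n}^*\,b\,S_{e_n}=\bra h,\Phi(b)h\ket\,a^*a\qquad(b\in B).
\end{equation}
Simplicity and pure infiniteness follow at once.
For outerness, we note that an intertwiner of $B$-bimodules acts on the Fock module as $1\otimes y$, where $y$ is an intertwiner of $A$-bimodules.
For a matrix coefficient $b$ of this operator, the vacuum expectation of $S_{e_n}^*bS_{e_n}$ can be computed exactly and does not depend on $n$.
Comparing it with \eqref{eq:limit} forces $y$ to come from $\cC$.
Thus we need no simplicity criterion, no gauge action, no tensoring with $\cO_\infty$, and no reduction to simple or unital coefficients.

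Several ingredients are known.
The correspondence $E$ and the action on $\cT_E$ are those of \cite[Section 3]{Kitamura}, and the equivariant structure of $E$ is the regular half-braiding of Neshveyev--Yamashita~\cite[Theorem 3.4]{NY} (see also \cite{HP}).
The $\KK^\cC$-equivalence uses Pimsner's homotopy~\cite[Theorem 4.4]{Pimsner}, as in \cite[Proposition 3.4]{Kitamura}.
We reprove these statements, shortening the verifications by encoding representations of $\cT_E$ as isometries $E\otimes_AY\to Y$ in the manner of Muhly--Solel~\cite{MS1}.
The idea of compressing by generators of large index is familiar from $\cO_\infty$ and goes back to Cuntz~\cite{Cuntz}, and the form of the commutant of a Fock representation is standard (cf.~\cite{MS2}).
Our main contribution is the outerness argument, which combines these last two ideas.
No result of \cite{Kitamura} is used.

Section~\ref{sec:pimsner} treats the action on $\cT_E$ and the $\KK^\cC$-equivalence for general $E$.
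In Section~\ref{sec:outer}, we choose $E$, prove \eqref{eq:limit}, and deduce Theorem~\ref{main}.

\section{Equivariant Pimsner algebras}\label{sec:pimsner}

\subsection{Conventions on C*-correspondences}
All correspondences are non-degenerate, and inner products are linear in the second variable.
Between modules, an unadorned $\otimes$ is the interior tensor product over $A$.
For a vector $\xi$ in a Hilbert $A$-module $X$ and an $(A,D)$-correspondence $Y$, let $T_\xi\in\cL(Y,X\otimes Y)$ be the map $y\mapsto\xi\otimes y$.
If $Y$ is \emph{proper}, that is, $A$ acts on it by compact operators, then $T_\xi$ is compact, as one sees by factoring $\xi=\xi'a$ with $a\in A$.
An \emph{isometry} is a map preserving inner products; it need not be adjointable.
Bilinear isometries can be tensored with identity maps on either side.

Let $E$ be a full $(A,A)$-correspondence with faithful left action, and put
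\[
\cF:=\bigoplus_{k\geq0}E^{\otimes k}=A\oplus\cF_+,\qquad \cF_+:=\bigoplus_{k\geq1}E^{\otimes k}.
\]
Write $P_0$ for the projection onto the vacuum summand $A$, and $S_\xi\in\cL(\cF)$ for the creation operator of $\xi\in E^{\otimes k}$, with $S_a=a$ when $k=0$.
The Toeplitz--Pimsner algebra $B:=\cT_E\subset\cL(\cF)$ is the closed linear span of the operators $S_\xi S_\eta^*$, and it contains $A$ non-degenerately.
Compression by $P_0$ gives a conditional expectation $\Phi\colon B\to A$. It vanishes on $S_\xi S_\eta^*$ unless $\xi$ and $\eta$ both have degree zero, and
\[
\Phi(S_\xi^*bS_\xi)=\bra\xi,b\xi\ket\qquad(b\in B,\ \xi\in E^{\otimes k}).
\]
We use two standard facts.
First, $B$ is nuclear if $A$ is \cite[Theorem 4.6.25]{BO}.
Second, $B$ is the universal C*-algebra generated by $A$ and a bimodule map $E\ni\xi\mapsto S_\xi$ with $S_\xi^*S_\eta=\bra\xi,\eta\ket$ \cite[Theorem 3.4]{Pimsner}.

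\begin{df}
A \emph{creation map} on an $(A,D)$-correspondence $Y$ is an $(A,D)$-bilinear isometry $W\colon E\otimes Y\to Y$ such that $WT_\xi$ is adjointable for every $\xi\in E$.
\end{df}

By universality, the formula $S_\xi y=W(\xi\otimes y)$ gives a bijection between creation maps on $Y$ and extensions of its left action from $A$ to $B$.
An adjointable $(A,D)$-bilinear operator $x$ is left $B$-linear exactly when $x$ and $x^*$ intertwine the creation maps. If $x$ is unitary, it suffices to check this for $x$.
We write $m\colon E\otimes B\to B$, $\xi\otimes b\mapsto S_\xi b$, for the creation map of $B$ itself.

\subsection{Conventions on tensor categories}
Throughout, $\cC$ is a countable unitary tensor category, that is, a countable rigid C*-tensor category with direct sums, subobjects, and irreducible unit $\one$ (see \cite[Chapter 2]{NT}).
It is semisimple, and $\Irr\cC\ni\one$ denotes a set of representatives of its irreducible objects.

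A \emph{$\cC$-action} on $A$ is a unitary tensor functor $(\alpha,\fu)\colon\cC\to\Cor(A)$ into the category of $(A,A)$-correspondences and adjointable bilinear maps.
It is \emph{outer} if this functor is full.
Each $\alpha(\pi)$ is proper \cite[Lemma 2.26]{AKK}. If $A$ is separable, then $\cK(\alpha(\pi))$ is therefore $\sigma$-unital, and $\alpha(\pi)$ is separable.
As coherence permits, we suppress associators and identify $\alpha(\pi)\otimes\alpha(\varpi)$ with $\alpha(\pi\otimes\varpi)$ through $\fu$. We also write $f$ for $\alpha(f)$.

Let $\delta$ be a $\cC$-action on $D$.
A \emph{$\cC$-$(A,D)$-correspondence} is an $(A,D)$-correspondence $Y$ with bilinear unitaries $\bw_\pi\colon\alpha(\pi)\otimes Y\to Y\otimes_D\delta(\pi)$ that are natural in $\pi\in\cC$ and multiplicative:
\[
\bw_{\pi\otimes\varpi}=(\bw_\pi\otimes1)(1\otimes\bw_\varpi).
\]
When $Y=D$ and the left action takes values in $D$, this is a non-degenerate \emph{$\cC$-$*$-homomorphism} $A\to D$.
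Direct sums of $\cC$-correspondences are $\cC$-correspondences, and so is the tensor product of $(X,\bv)$ and $(Y,\bw)$, with the unitaries $(1\otimes\bw_\pi)(\bv_\pi\otimes1)$.
A bilinear isometry or adjointable map $W\colon(X,\bv)\to(Y,\bw)$ is \emph{equivariant} if $\bw_\pi(1\otimes W)=(W\otimes1)\bv_\pi$ for all $\pi$.

For separable $A$ and $D$, the group $\KK^\cC(A,D)$ of \cite[Section 3]{AKK} consists of homotopy classes of $\cC$-Kasparov bimodules.
A Kasparov $(A,D)$-bimodule $(Y,G)$ on a graded $\cC$-correspondence $(Y,\bw)$ is a $\cC$-Kasparov bimodule if
\begin{equation}\label{eq:kasparov}
(G\otimes1)\bw_\pi T_\zeta-\bw_\pi T_\zeta G\quad\text{is compact for all }\pi\in\cC,\ \zeta\in\alpha(\pi).
\end{equation}
As usual, degenerate bimodules represent zero. The Kasparov product with a non-degenerate $\cC$-$*$-homomorphism is given by restricting the left action or by extending the right scalars, according to the side.

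\subsection{Extending the action}
In the rest of this section, $(\alpha,\fu)$ is a $\cC$-action on $A$, $(E,\bv)$ is a full faithful $\cC$-$(A,A)$-correspondence, and $B=\cT_E$.

\begin{prop}\label{prop:action}
There is a $\cC$-action $\beta$ on $B$ with $\beta(\pi)=\alpha(\pi)\otimes B$ as $(A,B)$-correspondences and with the following properties.
\begin{enumerate}
\item
The inclusion $\iota\colon A\to B$, with the identity maps $\alpha(\pi)\otimes B\to\beta(\pi)$, is a $\cC$-$*$-homomorphism.
\item
Let $(Y,\bw)$ be a $\cC$-$(A,D)$-correspondence with a creation map $W$, and identify $\beta(\pi)\otimes_BY$ with $\alpha(\pi)\otimes Y$.
Then $(Y,\bw)$ is a $\cC$-$(B,D)$-correspondence if and only if $W$ is equivariant.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that the bilinear isometry
\[
m_\pi:=(1\otimes m)(\bv_\pi^*\otimes1)\colon E\otimes\alpha(\pi)\otimes B\to\alpha(\pi)\otimes B
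\]
is a creation map.
For $\xi\in E$, the operator $\bv_\pi^*T_\xi\colon\alpha(\pi)\to\alpha(\pi)\otimes E$ is compact since $\alpha(\pi)$ is proper.
It is thus a norm limit of sums of rank one operators $k=(\eta\otimes\xi')\bra\zeta,\cdot\,\ket$.
For each of these, $(1\otimes m)(k\otimes1)=T_\eta S_{\xi'}T_\zeta^*$ is adjointable.
Hence so is $m_\pi T_\xi=(1\otimes m)(\bv_\pi^*T_\xi\otimes1)$, as claimed.

Let $\beta(\pi)$ be the resulting $(B,B)$-correspondence; note that $\beta(\one)=B$.
If a $(B,D)$-correspondence $Y$ has creation map $W$, then $\beta(\pi)\otimes_BY=\alpha(\pi)\otimes Y$ has creation map
\begin{equation}\label{eq:creation}
(1\otimes W)(\bv_\pi^*\otimes1).
\end{equation}
In particular, the creation map of $\beta(\pi)\otimes_B\beta(\varpi)=\alpha(\pi)\otimes\alpha(\varpi)\otimes B$ is
\[
(1\otimes1\otimes m)(1\otimes\bv_\varpi^*\otimes1)(\bv_\pi^*\otimes1\otimes1),
\]
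which is $m_{\pi\otimes\varpi}$ by multiplicativity of $\bv$.
So the unitaries $\fu_{\pi,\varpi}\otimes1_B$ are left $B$-linear.
For a morphism $f$ of $\cC$, naturality of $\bv$ with respect to $f$ and $f^*$ shows that $\beta(f):=\alpha(f)\otimes1_B$ is left $B$-linear.
The axioms of a unitary tensor functor for $(\beta,\fu\otimes1_B)$ are those for $(\alpha,\fu)$ tensored with $1_B$, and (1) holds by construction.

In (2), naturality and multiplicativity of $\bw$ are the same identities for $\beta$ as for $\alpha$, so only the left $B$-linearity of $\bw_\pi$ is in question.
By \eqref{eq:creation}, it amounts to
\[
\bw_\pi(1\otimes W)(\bv_\pi^*\otimes1)=(W\otimes1)(1\otimes\bw_\pi).
\]
After multiplication by $\bv_\pi\otimes1$ on the right, this is the equivariance of $W$.
\end{proof}

We use (2) in both directions.
The inclusions $E\otimes\cF\subset\cF$ and $E\otimes\cF_+\subset\cF_+$ are equivariant creation maps, so $\cF$ and $\cF_+$ are $\cC$-$(B,A)$-correspondences.
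Conversely, $B$ is a $\cC$-$(B,B)$-correspondence, so $m$ is equivariant.

\begin{prop}\label{prop:KK}
If $A$ and $E$ are separable, then $\iota\colon A\to B$ is a $\KK^\cC$-equivalence.
\end{prop}

\begin{proof}
Grade the $\cC$-$(B,A)$-correspondence $\cF\oplus\cF_+$ so that $\cF$ is the even part, and write $\bw$ for its unitaries.
Let $G$ be the odd self-adjoint operator that exchanges the two copies of $\cF_+$ and vanishes on $A$.
It is left $A$-linear, it is equivariant for the $\cC$-$(A,A)$-structure, and
\[
1-G^2=P_0,\qquad[G,S_\xi]=GS_\xi P_0\quad(\xi\in E).
\]
As $aP_0$ is compact for $a\in A$, the operators $(1-G^2)b$ and $[G,b]$ are compact for all $b\in B$.
For $\zeta\otimes b\in\beta(\pi)$, we have $T_{\zeta\otimes b}=T_\zeta b$, so the operator in \eqref{eq:kasparov} equals $\bw_\pi T_\zeta[G,b]$ and is compact.
We obtain a class $\mathbf{x}\in\KK^\cC(B,A)$.
Restricted to $A$, the bimodule is the sum of $(A,0)$ and a degenerate bimodule on $\cF_+\oplus\cF_+$. Hence $[\iota]\otimes_B\mathbf{x}=\id_A$.

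The class $\mathbf{x}\otimes_A[\iota]$ is represented by $((\cF\oplus\cF_+)\otimes B,G\otimes1)$.
The creation map of its even part is the inclusion
\[
W_0\colon(E\otimes B)\oplus(E\otimes\cF_+\otimes B)\to B\oplus(E\otimes B)\oplus(E\otimes\cF_+\otimes B)=\cF\otimes B.
\]
For $t\in[0,1]$, define
\[
W_t(y,y'):=\bigl(\sqrt{t}\,m(y),\ \sqrt{1-t}\,y,\ y'\bigr).
\]
This is an equivariant bilinear isometry because $m$ is.
For $\xi\in E$, the difference
\[
W_tT_\xi-W_0T_\xi=\bigl(\sqrt{t}\,S_\xi+(\sqrt{1-t}-1)T_\xi\bigr)(P_0\otimes1),
\]
where on the right $S_\xi\in\cK(B)$ and $T_\xi\in\cK(B,E\otimes B)$, is a norm-continuous path of compact operators.
Thus $(W_t)_t$ is an equivariant creation map on $C([0,1],\cF\otimes B)$, and by Proposition~\ref{prop:action} it makes this module a $\cC$-$(B,C[0,1]\otimes B)$-correspondence.
Keep the odd part and $G\otimes1$ constant in $t$.
The operators $S_\xi$ have changed only by compact operators, while the action of $A$ and the unitaries $\bw_\pi$ have not changed.
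So the verification in the first paragraph shows that we have a homotopy of $\cC$-Kasparov bimodules.
At $t=1$, it is the sum of $(B,0)$ and a degenerate bimodule on two copies of $\cF_+\otimes B$.
Hence $\mathbf{x}\otimes_A[\iota]=\id_B$.
\end{proof}

\section{Pure infiniteness and outerness}\label{sec:outer}

Fix a non-zero separable $\cC$-C*-algebra $(A,\alpha,\fu)$ and a faithful non-degenerate representation of $A$ on a separable Hilbert space $\cH$.

\subsection{The regular correspondence}
For $\sigma\in\cC$, let $\cH_\sigma$ be the Hilbert space $\alpha(\sigma)\otimes\cH$.
It carries a left action of $A$, we have $\alpha(\tau)\otimes\cH_\sigma=\cH_{\tau\otimes\sigma}$, and morphisms of $\cC$ act on these spaces through $\alpha$.
For $\sigma\in\Irr\cC$, choose a conjugate $\ol\sigma$ and normalize the morphism $\one\to\ol\sigma\otimes\sigma$ in a solution of the conjugate equations to an isometry $r_\sigma$. We take $\ol\one=\one$ and $r_\one=\id$.
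Consider the $(A,A)$-correspondence
\[
L:=\bigoplus_{\sigma\in\Irr\cC}\cH_\sigma\otimes_\bC\alpha(\ol\sigma),
\]
whose summand at $\sigma=\one$ is $\cH\otimes_\bC A$.

\begin{lem}\label{lem:regular}
There is a $\cC$-$(A,A)$-correspondence structure $\bv$ on $L$ such that, for $\pi\in\Irr\cC$, $\zeta\in\alpha(\pi)$, $h\in\cH$, and $a\in A$,
\begin{equation}\label{eq:regular}
\bv_\pi\bigl(\zeta\otimes(h\otimes a)\bigr)=(\zeta\otimes h)\otimes r_\pi a\ \in\ \cH_\pi\otimes_\bC\bigl(\alpha(\ol\pi)\otimes\alpha(\pi)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Morphisms out of an irreducible object form a Hilbert space with $f^*g=\bra f,g\ket\id$.
Let $\rho,\sigma\in\Irr\cC$ and $\tau\in\cC$.
The linear maps
\[
\Hom(\rho,\tau\otimes\sigma)\xrightarrow{\ f\mapsto(1\otimes f)r_\rho\ }\Hom(\one,\ol\rho\otimes\tau\otimes\sigma)\xleftarrow{\ (g\otimes1)r_\sigma\mathrel{\leftarrow\mkern-4mu\shortmid}g\ }\Hom(\ol\sigma,\ol\rho\otimes\tau)
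\]
are bijective by Frobenius reciprocity, and isometric because $r_\rho$ and $r_\sigma$ are isometries.
So there is a unitary $f\mapsto\wt f$ from the first space to the last, determined by
\begin{equation}\label{eq:mate}
(\wt f\otimes1)r_\sigma=(1\otimes f)r_\rho.
\end{equation}
Decomposing $\tau\otimes\sigma$ and $\ol\rho\otimes\tau$ into irreducible objects gives
\begin{align*}
\alpha(\tau)\otimes L&\cong\bigoplus_{\rho,\sigma}\cH_\rho\otimes_\bC\Hom(\rho,\tau\otimes\sigma)\otimes_\bC\alpha(\ol\sigma),\\
L\otimes\alpha(\tau)&\cong\bigoplus_{\rho,\sigma}\cH_\rho\otimes_\bC\Hom(\ol\sigma,\ol\rho\otimes\tau)\otimes_\bC\alpha(\ol\sigma).
\end{align*}
Hence there is a bilinear unitary $\bv_\tau\colon\alpha(\tau)\otimes L\to L\otimes\alpha(\tau)$ with
\[
\bv_\tau(fk\otimes\eta)=k\otimes\wt f\eta\qquad\bigl(f\colon\rho\to\tau\otimes\sigma,\ k\in\cH_\rho,\ \eta\in\alpha(\ol\sigma)\bigr).
\]
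Taking $\sigma=\one$, $\rho=\tau=\pi$, and $f=\id$, we get $\wt f=r_\pi$ and thus \eqref{eq:regular}.

For $s\colon\tau\to\tau'$, equation \eqref{eq:mate} gives $((s\otimes1)f)^\sim=(1\otimes s)\wt f$, so $\bv$ is natural.
For $\kappa\in\Irr\cC$ and $g\colon\kappa\to\tau'\otimes\rho$, two applications of \eqref{eq:mate} give
\[
\bigl((\wt g\otimes1)\wt f\otimes1\bigr)r_\sigma=(1\otimes f)(\wt g\otimes1)r_\rho=\bigl(1\otimes(1\otimes f)g\bigr)r_\kappa,
\]
that is, $((1\otimes f)g)^\sim=(\wt g\otimes1)\wt f$.
Therefore $\bv_{\tau'\otimes\tau}$ and $(\bv_{\tau'}\otimes1)(1\otimes\bv_\tau)$ both send $(1\otimes f)gk\otimes\eta$, where $k\in\cH_\kappa$, to $k\otimes(\wt g\otimes1)\wt f\eta$.
Such vectors span a dense subspace, so $\bv$ is multiplicative.
\end{proof}

From now on, $(E,\bv)$ is the direct sum of countably infinitely many copies of $(L,\bv)$.
It is separable, and it is full and faithful because it contains $\cH\otimes_\bC A$.
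We equip $B=\cT_E$ with the action $\beta$ of Proposition~\ref{prop:action}.

\subsection{The limit formula}
For $h\in\cH$ and $a\in A$, let $e_n=e_n(h,a)\in E$ be the vector $h\otimes a$ in the $n$-th copy of $L$.

\begin{lem}\label{lem:limit}
For every $b\in B$, we have $S_{e_n}^*bS_{e_n}\to\bra h,\Phi(b)h\ket\,a^*a$ in norm.
\end{lem}

\begin{proof}
Both sides are linear in $b$ and bounded uniformly in $n$, so we may assume that $b=S_\xi S_\eta^*$ with elementary tensors $\xi$ and $\eta$.
If both have degree zero, then $b\in A$ and $S_{e_n}^*bS_{e_n}=\bra e_n,be_n\ket=\bra h,bh\ket a^*a$.
Otherwise $\Phi(b)=0$, and after taking adjoints if necessary, we have $S_\eta=S_{\eta_1}S_{\eta'}$ with $\eta_1\in E$.
The $n$-th component of $\eta_1$ tends to zero in norm, so $S_{\eta_1}^*S_{e_n}=\bra\eta_1,e_n\ket\to0$ and hence $bS_{e_n}\to0$.
\end{proof}

Recall that a non-zero C*-algebra $B\not\cong\bC$ is simple and purely infinite if and only if, for all non-zero positive $b,c\in B$, the element $c$ lies in the closure of $\{x^*bx\mid x\in B\}$ (see \cite[Section 4.1]{Rordam}).

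\begin{prop}\label{prop:pi}
The C*-algebra $B$ is simple and purely infinite.
\end{prop}

\begin{proof}
Let $b,c\in B$ be non-zero and positive.
There are $k\geq0$ and $\xi\in E^{\otimes k}$ with $\Phi(S_\xi^*bS_\xi)=\bra\xi,b\xi\ket\neq0$.
Since $A$ acts faithfully on $\cH$, we can choose $h\in\cH$ with $\bra h,\Phi(S_\xi^*bS_\xi)h\ket=1$.
For $a\in A$ and $x_n:=S_\xi S_{e_n(h,a)}c^{1/2}$, Lemma~\ref{lem:limit} gives
\[
x_n^*bx_n\to c^{1/2}a^*a\,c^{1/2}.
\]
As $a$ runs through an approximate unit of $A$, the right hand side tends to $c$.
Finally, $B\not\cong\bC$, since $S_{e_1}^*S_{e_2}=0$ is a product of non-zero elements when $h,a\neq0$.
\end{proof}

\subsection{Outerness}

\begin{prop}\label{prop:outer}
The $\cC$-action $\beta$ on $B$ is outer.
\end{prop}

\begin{proof}
Let $\pi,\varpi\in\Irr\cC$ and $x\in\Hom_{\Cor(B)}(\beta(\pi),\beta(\varpi))$.
By semisimplicity, it suffices to show that $x$ is a scalar if $\pi=\varpi$ and is zero otherwise.

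Write $\bw_\pi\colon\beta(\pi)\otimes_B\cF=\alpha(\pi)\otimes\cF\to\cF\otimes\alpha(\pi)$ for the unitaries of the $\cC$-$(B,A)$-correspondence $\cF$.
They are left $B$-linear, and restrict to the identity in degree zero and to $\bv_\pi$ in degree one.
The operator
\[
z:=\bw_\varpi(x\otimes_B1_\cF)\bw_\pi^*\colon\cF\otimes\alpha(\pi)\to\cF\otimes\alpha(\varpi)
\]
is adjointable and left $B$-linear.
The vacuum summand $\alpha(\pi)$ of $\cF\otimes\alpha(\pi)$ is the joint kernel of the operators $S_\xi^*\otimes1$ with $\xi\in E$, and likewise for $\varpi$.
So $z$ restricts to some $y\in\Hom_{\Cor(A)}(\alpha(\pi),\alpha(\varpi))$.
Since $z$ also commutes with the creation operators, $z=1_\cF\otimes y$.

Take $\zeta\in\alpha(\pi)$ and $\eta\in\alpha(\varpi)$.
The operator $T_\zeta\colon B\to\beta(\pi)$ is compact, so $b:=T_\eta^*xT_\zeta$ belongs to $\cK(B)=B$.
Its action on $\cF$ is given by
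\[
\bra\xi,b\xi'\ket=\bigl\bra\bw_\varpi(\eta\otimes\xi),(1\otimes y)\bw_\pi(\zeta\otimes\xi')\bigr\ket\qquad(\xi,\xi'\in\cF).
\]
In degree zero, this says that $\Phi(b)=\bra\eta,y\zeta\ket$.
In degree one, we put $\xi=\xi'=e_n(h,a)$ and obtain from \eqref{eq:regular} that
\[
\bra e_n,be_n\ket=
\begin{cases}
\bra h,\bra\eta,\zeta\ket h\ket\,\bra r_\pi a,(1\otimes y)r_\pi a\ket&(\pi=\varpi),\\
0&(\pi\neq\varpi),
\end{cases}
\]
where the second case holds because the summands of $L$ indexed by $\pi$ and $\varpi$ are orthogonal.
This does not depend on $n$.
On the other hand, $\bra e_n,be_n\ket=\Phi(S_{e_n}^*bS_{e_n})$ converges to $\bra h,\Phi(b)h\ket a^*a$ by Lemma~\ref{lem:limit}.

Fix $a\in A$ and a state $\psi$ on $A$ with $\psi(a^*a)=1$, and apply $\psi$ to the two expressions.
We find, for all $h$, $\zeta$, and $\eta$,
\[
\bra h,\bra\eta,y\zeta\ket h\ket=
\begin{cases}
\lambda\bra h,\bra\eta,\zeta\ket h\ket&(\pi=\varpi),\\
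0&(\pi\neq\varpi),
\end{cases}
\]
where in the first case $\lambda:=\psi(\bra r_\pi a,(1\otimes y)r_\pi a\ket)$ is independent of $h$, $\zeta$, and $\eta$.
As $A$ acts faithfully on $\cH$, we conclude that $y=\lambda1$ or $y=0$, respectively.
The same then holds for $z$ and for $x\otimes_B1_\cF$, and hence for $x$, because $B$ acts faithfully on $\cF$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
For (1), take $B=\cT_E$ as above.
It is separable, it is nuclear if $A$ is, and $\iota\colon A\to B$ is injective and non-degenerate.
The remaining properties are Propositions~\ref{prop:action}, \ref{prop:KK}, \ref{prop:pi}, and \ref{prop:outer}.

For (2), we may assume that $A\neq0$.
Indeed, regarding $\cC$ as a module category over itself gives an action on $c_0(\Irr\cC)$, in which $\pi$ acts by the correspondence $\bigoplus_{\rho,\sigma}\Hom(\rho,\sigma\otimes\pi)$ (see \cite[Section 2]{AKK}).
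The cone $C_0(0,1]\otimes c_0(\Irr\cC)$ is non-zero, separable, nuclear, and equivariantly contractible, so it can replace the zero algebra.

Now let $B$ be as in (1).
Being simple and purely infinite, it contains a non-zero projection $p$, which is full, and $pBp$ is a unital Kirchberg algebra.
The imprimitivity bimodule $pB$ induces a unitary monoidal equivalence $\Cor(B)\simeq\Cor(pBp)$, which carries $\beta$ to an outer action on $pBp$.
For this action, $pB$ and $Bp$ are mutually inverse proper $\cC$-correspondences \cite[Remark 2.27]{AKK}, and so they give a $\KK^\cC$-equivalence between $B$ and $pBp$.
\end{proof}

The case $A=0$ recovers \cite[Theorem 1.2 (1)]{Kitamura}.

\begin{cor}
The Cuntz algebra $\cO_2$ carries an outer action of any countable unitary tensor category.
\end{cor}

\begin{proof}
Theorem~\ref{main} (2) gives an outer action on a unital Kirchberg algebra that is $\KK$-equivalent to zero.
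By the Kirchberg--Phillips theorem~\cite{Phillips}, this algebra is isomorphic to $\cO_2$.
\end{proof}

\end{document}
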